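\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vb}{\vspace{3.2mm}}
\newcommand{\darrow}{\:\to_{\rm d}\:}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title[A short proof of a functional limit theorem]{A short proof of the
functional limit theorem for the likelihood ratio of a Poisson-sampled
storage system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns a L\'evy-driven storage system whose level is observed at
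Poisson epochs. Mandjes and Ravner proved that the associated conditional
log-likelihood ratio obeys a functional central limit theorem if the input has
a finite third moment. We give a short proof, in which an explicit solution of
Poisson's equation replaces all estimates on the convergence to stationarity.
The proof needs only a finite second moment. It also expresses the asymptotic
variance in terms of the stationary workload alone.

\vb

\noindent
{\sc Keywords.} L\'evy-driven storage system $\circ$ Poisson sampling $\circ$
functional central limit theorem $\circ$ Poisson's equation
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The error probabilities of a sequential test are often approximated by hitting
probabilities of a Brownian motion. For independent observations this is
supported by Donsker's theorem, because the log-likelihood ratio is a random
walk. When the observations are successive levels of a storage system, the
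increments are dependent and a separate limit theorem is required.

We consider a system that is fed by a subordinator, drained at unit rate, and
inspected at Poisson epochs. To decide between two input laws, Mandjes and
Ravner \cite{MR} proposed a test based on the probability of finding the system
empty, given the previous observation. Their main limit result
\cite[Thm.~12]{MR} concerns a stable and stationary system whose input has a
finite third moment. It states that the centered and rescaled log-likelihood
ratio $\ell_n$ converges to a Brownian motion, whose variance coefficient is the
finite limit of $n^{-1}\Var\,\ell_n$. Our objective is to prove this theorem in
a simpler way.

\vb

\noindent{\em Contributions.}
The proof consists of two short lemmas and one telescoping sum.
\begin{itemize}
\item[$\circ$] The first lemma solves Poisson's equation for the sampled
workload, for every bounded function, by a single integral. The formula is
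verified by substitution. It shows at a glance that the solution is a bounded
function plus a Lipschitz function.
\item[$\circ$] As a result, $\ell_n$ minus its mean differs from a martingale by
at most a constant times $1+|V_n-V_0|$, where $V_n$ is the $n$-th observation.
The second lemma shows that this is $o(\sqrt n)$, almost surely and in mean
square. The former gives the functional limit and the latter the limit of the
variance.
\end{itemize}
No result proved in \cite{MR} is used. The inputs are the two classical
transforms of the workload, basic ergodic theory, and the martingale limit
theorem that is also the last step in \cite{MR}. The argument lowers the moment
assumption from three to two at no extra cost.

\vb

\noindent{\em Background and related literature.}
The sampling scheme and the conditional likelihood come from \cite{RBM}. The
proof in \cite{MR} first sums the deviations from stationarity of three families
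of workload functionals. It then expands the logarithm in the likelihood into a
series, bounds that series uniformly, and proves summability of four types of
covariances. Finally it rearranges a double array of martingale differences. We
also arrive at a martingale, but none of these steps is needed. We know of no
other proof of the theorem in the literature.

The reduction to a martingale through Poisson's equation is due to Gordin and
Lif\v{s}ic \cite{GL} and Maigret \cite{Ma}. Explicit solutions for queues were
found by Glynn \cite{G} and by Asmussen and Bladt \cite{AB}. The form we use, an
integral of the cost shifted by the stationary workload, is known for the value
function of the M/G/1 queue; see Bilenne \cite{Bi}. Lemma~\ref{lem:poisson}
adapts it to subordinator input and Poisson sampling. For exponential functions
the solution is, up to normalization, the function $k_2$ of \cite[Thm.~7]{MR}.

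General theory offers other routes, each leaving conditions to be verified. The
drift criterion of Glynn and Meyn \cite{GM} works with a square-integrable
solution, which here requires the third moment (Remark~\ref{rem:third}). The
regenerative theorem of Glynn and Whitt \cite{GW} calls for estimates of sums
over cycles, and the convergence of the variance is a further step. It is known
that the solution need not be square integrable \cite{GI}. In fact Brown,
Rosenthal and Zhou \cite{BRZ} recently showed that the ordinary central limit
theorem holds precisely when there is a solution with square-integrable
martingale differences. For the functional version the remainder must be
controlled as well \cite{Gi}. We do this with a standard device from ergodic
theory, the ergodic theorem for an integrable telescoping sum.

\vb

\noindent{\em Organization.}
Section~\ref{sec:model} fixes the notation and lists the classical facts we use.
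The two lemmas are in Section~\ref{sec:lemmas}. Section~\ref{sec:FCLT} states and
proves the theorem and then evaluates the variance. Section~\ref{sec:DCR}
concludes.

\section{Model, preliminaries, objectives}\label{sec:model}

In this section we introduce the workload, its sampled version and the test
statistic. Throughout, $C$ is a finite constant that may change from line to
line.

\subsection{Model}
Let $J(\cdot)$ be a driftless subordinator with L\'evy measure $\nu\neq0$. The
net input $X(t):=J(t)-t$ has Laplace exponent
\[
\varphi(\alpha):=\log\E\,\e^{-\alpha X(1)}
=\alpha-\int_{(0,\infty)}(1-\e^{-\alpha x})\,\nu(\diff x)\ .
\]
With $L(t):=-\inf_{s\leqslant t}X(s)$, and $V(0)$ independent of $J(\cdot)$, the
workload is
\begin{equation}\label{eq:workload}
V(t)=X(t)+\max\{V(0),L(t)\}\ .
\end{equation}
Suppose that the system is stable, i.e., $p:=\varphi'(0)=1-\E J(1)>0$. The
stationary workload $V$ then satisfies the Pollaczek--Khintchine formula
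\cite[Thm.~3.2]{DM}
\begin{equation}\label{eq:PK}
\E\,\e^{-\alpha V}=\frac{\alpha p}{\varphi(\alpha)}\ ,\qquad \alpha>0\ .
\end{equation}
In particular, $\E V=\varphi''(0)/(2p)$ is finite if $\varphi''(0)=\Var\,J(1)$ is.

\subsection{Poisson sampling}
Let $T_1,T_2,\ldots$ be i.i.d.\ exponential with rate $\xi>0$, independent of
$V(0)$ and $J(\cdot)$, and put $V_n:=V(T_1+\cdots+T_n)$. Then
$(V_n)_{n\geqslant0}$ is a Markov chain, which is stationary if $V_0=_{\rm d}V$.
We write $Kf(v):=\E[f(V_1)\,|\,V_0=v]$.

Let $\theta>\xi$ be the positive root of $\varphi(\theta)=\xi$. By \cite{KBM} or
\cite[Thm.~4.1]{DM}, for $\alpha,v\geqslant0$,
\begin{equation}\label{eq:LST}
(\xi-\varphi(\alpha))\,\E[\e^{-\alpha V_1}\,|\,V_0=v]=\xi\e^{-\alpha v}-\alpha q(v)\ ,
\qquad q(v):=\frac{\xi}{\theta}\,\e^{-\theta v}\ .
\end{equation}
Dividing by $\alpha$ and letting $\alpha\to\infty$ shows that
$q(v)=\P(V_1=0\,|\,V_0=v)$. Differentiating at $\alpha=0$ gives
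\begin{equation}\label{eq:mean}
\xi\,\E[V_1\,|\,V_0=v]=\xi v-p+q(v)\ .
\end{equation}
Since $0\leqslant L(t)\leqslant t$, it follows from \eqref{eq:workload} that
\begin{equation}\label{eq:step}
|V_1-V_0|\leqslant \eta:=T_1+J(T_1)\ .
\end{equation}
The variable $\eta$ is independent of $V_0$, and $\E\,\eta^2<\infty$ if
$\varphi''(0)<\infty$.

\subsection{Hypothesis testing}
Under hypothesis ${\rm H}_k$, $k\in\{0,1\}$, the Laplace exponent is $\varphi_k$.
We use $\theta_k$, $q_k$, $\P_k$, $\E_k$ and $\Var_k$ accordingly. With
$Y_i:=\mathbf{1}(V_i=0)$, the conditional log-likelihood ratio of \cite{MR} is
\[
\ell_n:=\sum_{i=1}^nZ_i\ ,\qquad Z_i:=Y_i\,a(V_{i-1})+(1-Y_i)\,b(V_{i-1})\ ,
\]
where
\[
a(v):=\log\frac{q_1(v)}{q_0(v)}=\log\frac{\theta_0}{\theta_1}+(\theta_0-\theta_1)v\ ,
\qquad b(v):=\log\frac{1-q_1(v)}{1-q_0(v)}\ .
\]
The function $b$ is bounded, because $0<q_k\leqslant\xi/\theta_k<1$. The function
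$a$ is affine, and $Y_iV_{i-1}\leqslant|V_i-V_{i-1}|$. Hence
\begin{equation}\label{eq:Z}
|Z_i|\leqslant C\,(1+|V_i-V_{i-1}|)\ .
\end{equation}
Our goal is a Brownian limit for $\ell_n$. We write $\mathrm{BM}(0,\sigma^2)$ for
driftless Brownian motion with variance coefficient $\sigma^2\geqslant0$, and
$\darrow$ for weak convergence in the Skorohod space $D[0,\infty)$. Besides
Birkhoff's ergodic theorem, we use two textbook results.
\begin{itemize}
\item[(A)] A stationary Markov chain on $[0,\infty)$ is ergodic if it does not
have two disjoint non-empty absorbing Borel sets \cite[Ch.~7]{Br}.
\item[(B)] If $(D_i)_{i\geqslant1}$ is a stationary ergodic sequence of
martingale differences with $\sigma^2:=\E D_1^2<\infty$, then
$(n^{-1/2}\sum_{i\leqslant nt}D_i)_{t\geqslant0}\darrow\mathrm{BM}(0,\sigma^2)$
\cite[Thm.~18.3]{B}. (The case $\sigma=0$ is trivial.)
\end{itemize}

\section{Two properties of the sampled workload}\label{sec:lemmas}

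The results of this section do not involve the test. The first one solves
Poisson's equation.

\begin{lemma}\label{lem:poisson}
Assume $p>0$. For a bounded Borel function $f$, put $\bar f:=f-\E f(V)$ and
\begin{equation}\label{eq:h}
h(v):=\frac{\xi}{p}\int_0^v\E\bar f(y+V)\diff y\ ,\qquad u:=\bar f+h\ .
\end{equation}
Then $Ku=h$, that is, $u-Ku=\bar f$. Moreover, for all $v,w\geqslant0$,
\begin{equation}\label{eq:u}
|u(w)-u(v)|\leqslant C\,(1+|w-v|)\ .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:u} holds because $\bar f$ is bounded and $h$ is Lipschitz.

First take $f(v)=\e^{-\alpha v}$ with $\alpha>0$. By \eqref{eq:PK},
$\E\bar f(y+V)=\alpha p\,(\e^{-\alpha y}-1)/\varphi(\alpha)$, so that
\[
\varphi(\alpha)h(v)=\xi(1-\e^{-\alpha v}-\alpha v)\ ,\qquad
\varphi(\alpha)u(v)=(\varphi(\alpha)-\xi)\e^{-\alpha v}-\alpha\xi v+\xi-\alpha p\ .
\]
Apply $K$ to the second identity. By \eqref{eq:LST} and \eqref{eq:mean},
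\[
\varphi(\alpha)Ku(v)=\big(\alpha q(v)-\xi\e^{-\alpha v}\big)
-\alpha\big(\xi v-p+q(v)\big)+\xi-\alpha p=\varphi(\alpha)h(v)\ .
\]

Now let $f$ be general and fix $v$. By \eqref{eq:h}, $h(w)$ and $u(w)$ are
integrals of $f$ against signed measures of total variation at most
$2+2\xi w/p$. As $\E[V_1\,|\,V_0=v]<\infty$, Fubini's theorem gives
$Ku(v)-h(v)=\int f\diff\mu_v$ for a finite signed measure $\mu_v$ on $[0,\infty)$
that does not depend on $f$. We have just shown that the Laplace transform of
$\mu_v$ vanishes. Hence $\mu_v=0$.
\end{proof}

The second result will control the remainder term.

\begin{lemma}\label{lem:growth}
Assume $p>0$, $\varphi''(0)<\infty$ and $V_0=_{\rm d}V$. Then
$(V_n)_{n\geqslant0}$ is ergodic, and $(V_n-V_0)/\sqrt n\to0$ almost surely and
in $L^2$.
\end{lemma}

\begin{proof}
Since $q>0$, every non-empty absorbing set contains $0$, so (A) gives
ergodicity. By \eqref{eq:step}, $|V_1^2-V_0^2|\leqslant\eta\,(2V_0+\eta)$, which is
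integrable because $\eta$ and $V_0$ are independent. By the ergodic theorem,
\[
\frac{V_n^2-V_0^2}{n}=\frac1n\sum_{i=1}^n\big(V_i^2-V_{i-1}^2\big)
\]
converges almost surely and in $L^1$. The limit is $0$, because $V_n=_{\rm d}V_0$
makes the left-hand side tend to $0$ in probability. Finally,
$(V_n-V_0)^2\leqslant|V_n^2-V_0^2|$, as workloads are non-negative.
\end{proof}

\section{Large sample asymptotics}\label{sec:FCLT}

We now combine the two lemmas. In stationarity we write $m_k:=\E_kZ_1$ and
$M_n:=\ell_n-nm_k$.

\subsection{Functional limit theorem}
The following result contains \cite[Thm.~12]{MR}. That theorem has the same
conclusion under the assumption $|\varphi_k^{(3)}(0)|<\infty$, which implies
$\varphi_k''(0)<\infty$.

\begin{theorem}\label{thm:FCLT}
Let $k\in\{0,1\}$. Assume $\varphi_k'(0)>0$, $\varphi_k''(0)<\infty$ and
$V_0=_{\rm d}V$. Then $\sigma_k^2:=\lim_{n\to\infty}n^{-1}\Var_kM_n$ exists and is
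finite, and under $\P_k$, as $n\to\infty$,
\begin{equation}\label{eq:FCLT}
\left(\frac{\ell_{\floor{nt}}-nt\,m_k}{\sqrt n}\right)_{t\geqslant0}
\darrow\mathrm{BM}(0,\sigma_k^2)\ .
\end{equation}
\end{theorem}

\begin{proof}
We work under $\P_k$ and drop the subscript $k$. The function
\begin{equation}\label{eq:f}
f(v):=\E[Z_1\,|\,V_0=v]=q(v)a(v)+(1-q(v))b(v)
\end{equation}
is bounded, and $\E f(V)=m$. Take $u$ from Lemma~\ref{lem:poisson} and define
\[
D_i:=Z_i-m+u(V_i)-u(V_{i-1})\ ,\qquad R_n:=u(V_0)-u(V_n)\ ,
\]
so that
\begin{equation}\label{eq:decomp}
M_n=\sum_{i=1}^nD_i+R_n\ .
\end{equation}

Each $D_i$ is the same function of $(V_{i-1},V_i)$, so the sequence $(D_i)$ is
stationary and ergodic by Lemma~\ref{lem:growth}. By \eqref{eq:step},
\eqref{eq:Z} and \eqref{eq:u} we have $|D_1|\leqslant C(1+\eta)$, and hence
$\sigma^2:=\E D_1^2<\infty$. By the Markov property and Lemma~\ref{lem:poisson},
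\[
\E[D_i\,|\,V_0,\ldots,V_{i-1}]=(\bar f+Ku-u)(V_{i-1})=0\ .
\]
Thus (B) applies to $(D_i)$.

By \eqref{eq:u} and Lemma~\ref{lem:growth}, $R_n/\sqrt n\to0$ almost surely and in
$L^2$. The almost sure convergence implies that, for every $t_0>0$,
\[
\sup_{t\leqslant t_0}\frac{1}{\sqrt n}\,
\Big|\ell_{\floor{nt}}-nt\,m-\sum_{i\leqslant nt}D_i\Big|
\leqslant\frac{|m|+\max_{j\leqslant nt_0}|R_j|}{\sqrt n}\to0
\]
almost surely. Together with (B), this proves \eqref{eq:FCLT} with variance
coefficient $\sigma^2$. The $D_i$ are orthogonal, so the sum in
\eqref{eq:decomp} has $L^2$-norm $\sigma\sqrt n$. Therefore
\[
\big|\sqrt{\Var\,M_n}-\sigma\sqrt n\,\big|\leqslant\sqrt{\E R_n^2}=o(\sqrt n)\ ,
\]
which shows that $n^{-1}\Var\,M_n\to\sigma^2$.
\end{proof}

\begin{remark}\label{rem:third}
The third moment in \cite{MR} can now be explained. Since $f(v)\to0$ as
$v\to\infty$, \eqref{eq:h} gives $u(v)/v\to-\xi m/p$. If $m\neq0$, then $u(V)$ is
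square integrable only when $\E V^2<\infty$, that is, when
$|\varphi^{(3)}(0)|<\infty$. The proof above only squares differences of
$u$.\hfill$\Diamond$
\end{remark}

\begin{remark}
The convergence \eqref{eq:FCLT}, with the same $m_k$ and $\sigma_k^2$, holds for
any finite initial workload. Indeed, run a stationary copy with the same input
and sampling epochs. By \eqref{eq:workload} the two workloads agree once $L(t)$
exceeds both initial levels, and $L(t)\to\infty$ almost surely. The difference
of the two log-likelihood ratios is therefore eventually
constant.\hfill$\Diamond$
\end{remark}

\subsection{The asymptotic variance}
The proof of Theorem~\ref{thm:FCLT} is complete. As a by-product, we obtain an
alternative to the infinite series of covariances by which $\sigma_k^2$ is
expressed in \cite[Prop.~14]{MR}.

\begin{corollary}\label{cor:var}
Under the assumptions of Theorem~$\ref{thm:FCLT}$, with $f$ as in \eqref{eq:f}
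and $h$ as in \eqref{eq:h}, both computed under ${\rm H}_k$,
\begin{align*}
\sigma_k^2&=\E_k\big[q_k(V)a(V)^2+(1-q_k(V))b(V)^2\big]-m_k^2
+2\,\E_k\big[(b(V)-m_k)h(V)\big]\\
&\quad+2\,(f(0)-m_k)\,\E_k\big[q_k(V)(a(V)-b(V))\big]\ .
\end{align*}
\end{corollary}

\begin{proof}
Drop the subscript $k$ and put $U_i:=u(V_i)$. Squaring $D_1+U_0=Z_1-m+U_1$ yields
\[
D_1^2=(Z_1-m)^2+2(Z_1-m)U_1+(U_1^2-U_0^2)-2D_1U_0\ .
\]
Each of the four terms is bounded in absolute value by $C(1+\eta)(1+V_0+\eta)$,
and so is integrable. The first has mean $\Var\,Z_1$, which accounts for the
first two terms in the claim. The fourth has mean $0$, by conditioning on $V_0$.
The third also has mean $0$: as in the proof of Lemma~\ref{lem:growth},
$(U_n^2-U_0^2)/n\to0$ in $L^1$, while its mean equals $\E[U_1^2-U_0^2]$ for all
$n$. For the second, note that $Y_1U_1=Y_1u(0)=Y_1(f(0)-m)$, so that
\[
(Z_1-m)U_1=(b(V_0)-m)\,U_1+(f(0)-m)\,Y_1\,(a(V_0)-b(V_0))\ .
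\]
Now use $\E[U_1\,|\,V_0]=h(V_0)$ and $\E[Y_1\,|\,V_0]=q(V_0)$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec:DCR}

The form of the likelihood entered the proof of Theorem~\ref{thm:FCLT} only
through \eqref{eq:Z}; by \eqref{eq:step}, that bound already makes
$\E[Z_1\,|\,V_0=v]$ a bounded function of $v$. The theorem therefore holds, with
the same proof, for $Z_i=z(V_{i-1},V_i)$ whenever $z$ is a Borel function with
$|z(v,w)|\leqslant C(1+|w-v|)$. This includes the number of empty observations,
the empirical distribution function at a given level, and the empirical Laplace
transform at a given argument.

Our argument says nothing about the rate of convergence to stationarity. The
results of \cite{MR} on that question, and on the absolute summability of the
covariances, are bypassed here and keep their separate interest.

\end{document}
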